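\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\co}{co}

\title{Exact comparison of monitoring structures\\ in stochastic games with patient players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Obara showed that a full-dimensional limit set of perfect public equilibrium (PPE) payoffs expands when monitoring improves in the sense of weighted garbling. We find conditions that are both necessary and sufficient, when the comparison is to hold in all games, including those in which players also take unmonitored actions. For irreducible full-dimensional games, the exact condition is a strictly weaker one, \emph{unilateral weighted garbling}. When transitions are action-independent, the limit PPE payoff set exists with no dimension or irreducibility assumption, and the exact condition is an intermediate one, \emph{local weighted garbling}. For every other irreducible transition law, the theorem of Kim and Obara is false without its dimension assumption.
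\end{abstract}

\noindent\textbf{Keywords:} Comparison of experiments, full dimensionality, imperfect monitoring, perfect public equilibrium, stochastic games, weighted garbling

\noindent\textbf{JEL Classification Numbers:} C72, C73

\section{Introduction}

This paper asks when one public monitoring structure allows patient players to achieve everything that another does, whatever their payoffs. For a single decision maker, the corresponding question has an exact answer: garbling is necessary and sufficient \citep{Bl53}. For stochastic games, \citet{KO25} give a sufficient condition. A monitoring structure $\Pi$ is a \emph{weighted garbling} of $\Pi'$ if, at each state, one nonnegative matrix turns the distribution of the next state and signal under $\Pi'$ into that under $\Pi$, for all action profiles. They prove that the limit set of perfect public equilibrium (PPE) payoffs is then larger under $\Pi'$, provided that it is full-dimensional under $\Pi$.

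Their theorem leaves two questions. Is weighted garbling necessary? Can full dimensionality be dropped? The answer to both is no in general, and we determine what holds instead. As in Blackwell's theorem, we fix the information and let the decision problem vary. Players may therefore have arbitrary payoffs, and arbitrary \emph{side actions} that affect neither signals nor transitions.

Our first main result identifies the exact order for irreducible full-dimensional games. It has two parts. The largest likelihood ratio of any unilateral deviation must be at least as high under $\Pi'$ as under $\Pi$. Moreover, if deviations by two players shift the distribution of observations in proportional ways under $\Pi'$, they must do so in the same proportion under $\Pi$. We call this \emph{unilateral weighted garbling}. It can replace weighted garbling in the theorem of Kim and Obara for every transition law, and it ranks many more pairs. For instance, announcing the action of one randomly chosen player dominates every monitoring structure in this order. Under weighted garbling it dominates only structures whose signal probabilities are additive across players.

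Our second main result removes the dimension assumption when transitions do not depend on actions, a case that includes all repeated games. The limit PPE payoff set then exists at every initial state, without irreducibility or public randomization. It expands in all games if and only if $\Pi$ is a \emph{local weighted garbling} of $\Pi'$ at each recurrent state. This order requires weighted garbling only on the experiments formed by a mixed action profile and one deviation for each player. It lies strictly between the other two orders.

Our third result shows that the second cannot be extended. For \emph{every} irreducible transition law that depends on actions, there is a game in which weighted garbling fails to rank limit payoffs. An example shows that the failure can occur even between Blackwell equivalent structures.

The two orders have a common origin. Near the boundary of the payoff set, patient players can use payoff increments of any size from a cone. For a full-dimensional set the relevant cones are half-spaces, which impose a single budget constraint. For a thinner set the cone may be a ray, so that one number must provide incentives to all players at once. Each order says that incentive schemes with values in the relevant cones can be replicated. When actions affect transitions, the payoff set can also have width of order $1-\delta$ in some direction, where $\delta$ is the discount factor. Increments in that direction remain bounded however patient the players are, and this is the source of the negative result.

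\medskip
\noindent\textbf{Related Literature}
\medskip

The closest work is \citet{KO25}. It builds on the comparisons for a fixed discount factor by \citet{Ka92} and \citet{Ki19}. We use its decomposition of payoff increments. Local weighted garbling is a mixed-action relative of its $P$-weighted garbling, which is introduced there as a sufficient condition for pure strongly symmetric equilibria. \citet{KO26} characterize weighted garbling through single-agent decision problems.

We rely on the limit characterization of \citet[henceforth HSTV]{HSTV}, which extends \citet{FL94}, and we adapt their block construction. Our multipliers play the role of the variables in the dual program of \citet{HTV}. The second part of unilateral weighted garbling is a comparative form of the identifiability conditions of \citet{FLM} and \citet{KM98}. For repeated games, \citet{FLT} establish and characterize the limit without full dimensionality, and the idea of working inside the affine hull of the payoff set is theirs. In general stochastic games the limit need not exist \citep{RZ20}.

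Exact comparisons are also known for static moral hazard. \citet{Xia} shows that the conic span order, which coincides with weighted garbling, ranks the cost of motivating one risk-neutral agent with limited liability. \citet{WZ26} rank monitoring structures for a team paid from a bounded pool. Our Lemma~\ref{lem:rep} is the analogue for cones of their replacement theorem, and our converse shares with theirs the device of choosing payoffs that make all incentive constraints bind. They remark that their order is necessary in one model of repeated games and sufficient in another, but exact in neither.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:orders} defines the orders. Sections~\ref{sec:full}, \ref{sec:exo} and~\ref{sec:dep} present the three results. Section~\ref{sec:con} concludes, and the Appendix contains the remaining proofs.

\section{Model}\label{sec:model}

There are $N\ge2$ players and a finite set $S$ of publicly observed states. In each period, player $i$ privately chooses a pair $(a_i,b_i)$ from a finite set $A_i\times B_i$. We call $a_i$ the \emph{monitored action} and $b_i$ the \emph{side action}, and write $A=\prod_iA_i$ and $B=\prod_iB_i$. At state $s$, the next state is $t$ with probability $q(t|s,a)$. The transition law $q$ is \emph{action-independent} if it does not depend on $a$. It is \emph{irreducible} if every pure Markov profile $S\to A$ induces an irreducible chain.

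A \emph{monitoring structure} $\Pi=(Y,f)$ draws a public signal $y$ from a finite set $Y$ with probability $f(y|t,s,a)$. The public observation $\omega=(t,y)\in\Omega=S\times Y$ thus has distribution $p(\omega|s,a)=q(t|s,a)f(y|t,s,a)$. Primes mark the corresponding objects for a second structure $\Pi'$.

We fix $(S,A,q)$. A \emph{game} consists of side action sets $B_i$ and payoffs $u:S\times A\times B\to\R^N$. The model of \citet{KO25} is the case in which each $B_i$ is a singleton, so our sufficiency results apply to it directly. Conversely, a game in our sense is a game in theirs with action sets $A_i\times B_i$.

Players maximize the expectation of $(1-\delta)\sum_{k\ge1}\delta^{k-1}u_i(s^k,a^k,b^k)$, where $\delta\in(0,1)$. A PPE is a profile of strategies that depend only on past states and signals and the current state, and that form a Nash equilibrium after every such history. Mixing is allowed, and there is no public randomization. The set $E^\delta(s;\Pi)$ of PPE payoffs from state $s$ is nonempty and compact. Limits of sets are taken in the Hausdorff distance as $\delta\to1$.

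We write $\sigma$ for a profile of mixed actions and $\alpha$ for the profile of their marginals on the sets $A_i$. A function $x:\Omega\to\R^N$ \emph{enforces $\sigma$ at $s$ with value $c$} if $\sigma$ is a Nash equilibrium, with payoff vector $c$, of the one-shot game
\[
u(s,a,b)+\sum_\omega p(\omega|s,a)x(\omega).
\]
If a PPE has payoff $v$ and continuation payoffs $w(t,y)\in E^\delta(t;\Pi)$, then $\delta w/(1-\delta)$ enforces its first action profile with value $v/(1-\delta)$.

\section{Comparison of Monitoring Structures}\label{sec:orders}

\subsection{Local and Unilateral Weighted Garbling}

Following \citet{KO25}, $\Pi$ is a \emph{weighted garbling} of $\Pi'$ if for each $s$ there is a nonnegative $\Omega\times\Omega'$ matrix $\Phi$ with $p(\cdot|s,a)=\Phi\,p'(\cdot|s,a)$ for all $a\in A$. Their weights are the column sums of $\Phi$. If all of these equal one, $\Pi$ is a \emph{joint garbling} of $\Pi'$, which is Blackwell garbling of the pair $(t,y)$.

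A \emph{test} at state $s$ is a pair $(\alpha,\hat\alpha)$ of elements of $\prod_i\Delta(A_i)$. We think of $\alpha$ as prescribed play and of $\hat\alpha_i$ as a deviation by player $i$. A test gives $N+1$ distributions,
\[
p_0=p(\cdot|s,\alpha),\qquad p_i=p(\cdot|s,\hat\alpha_i,\alpha_{-i})\quad(i=1,\dots,N),
\]
and likewise $p_0',\dots,p_N'$. For $J\subseteq\{0,\dots,N\}$, we say that \emph{weighted garbling holds on $J$} if some nonnegative matrix $\Phi$ satisfies $p_j=\Phi p_j'$ for all $j\in J$. By Farkas' lemma, applied to each row of $\Phi$, this is equivalent to
\begin{equation}\label{eq:farkas}
\sum_{j\in J}c_jp_j'\ge0\quad\Longrightarrow\quad\sum_{j\in J}c_jp_j\ge0\qquad\text{for all }c\in\R^J.
\end{equation}

\begin{defn}[Local Weighted Garbling]
$\Pi$ is a \emph{local weighted garbling} of $\Pi'$ at $s$ if weighted garbling holds on $\{0,\dots,N\}$ for every test at $s$.
\end{defn}

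\begin{defn}[Unilateral Weighted Garbling]
$\Pi$ is a \emph{unilateral weighted garbling} of $\Pi'$ at $s$ if every test at $s$ satisfies:
\begin{enumerate}[label=(U\arabic*)]
\item weighted garbling holds on $\{0,i\}$ for each player $i$;
\item for all players $i\ne j$ and all $c_i,c_j\in\R$,
\[
c_i(p_i'-p_0')=c_j(p_j'-p_0')\quad\Longrightarrow\quad c_i(p_i-p_0)=c_j(p_j-p_0).
\]
\end{enumerate}
\end{defn}

We omit ``at $s$'' when the condition holds at all states. By \eqref{eq:farkas}, weighted garbling implies local weighted garbling, which implies unilateral weighted garbling. The three coincide if only one player $i$ has more than one monitored action, because every vector in $\R^{A_i}$ is a linear combination of two mixed actions.

For $J=\{0,i\}$, only coefficients of opposite signs matter in \eqref{eq:farkas}, and the roles of $\alpha_i$ and $\hat\alpha_i$ can be exchanged. Hence (U1) holds for all tests if and only if, for all tests and all $i$,
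\[
\max_{\omega}\frac{p_i(\omega)}{p_0(\omega)}\le\max_{\omega'}\frac{p_i'(\omega')}{p_0'(\omega')},
\]
where ratios $0/0$ are ignored and infinite values are allowed.

\begin{example}[Spot checks]\label{ex:spot}
Consider a repeated game with $|A_i|\ge2$ for all $i$. Under $\Pi'$, a player $i$ is drawn uniformly and $(i,a_i)$ is announced. Let $\Pi$ be any monitoring structure. Then:
\begin{enumerate}
\item $\Pi$ is a weighted garbling of $\Pi'$ only if each $p(y|a)$ has the form $\sum_i\phi_{i,y}(a_i)$.
\item $\Pi$ is a local weighted garbling of $\Pi'$ if $(N-1)\max_ap(y|a)\le N\min_ap(y|a)$ for all $y$. It is not one if $\Pi$ is perfect monitoring.
\item $\Pi$ is always a unilateral weighted garbling of $\Pi'$.
\end{enumerate}
The first item is immediate. For the others, fix a test and coefficients $c_0,\dots,c_N$ with sum $\bar c$. Put $\beta_i=\bar c\alpha_i+c_i(\hat\alpha_i-\alpha_i)$, a vector of total mass $\bar c$. The entry of $\sum_jc_jp_j'$ at $(i,a_i)$ is $\beta_i(a_i)/N$, so $\sum_jc_jp_j'\ge0$ means that every $\beta_i\ge0$. Extending $p$ linearly,
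\[
\sum_{j=0}^Nc_jp_j=\sum_{i=1}^Np(\cdot|\beta_i,\alpha_{-i})-(N-1)\bar c\,p_0.
\]
This is nonnegative under the inequality in item 2. For perfect monitoring, take $\alpha$ uniform, $\hat\alpha$ pure, $c_i=1$ for $i\ge1$, and $\bar c=1$. Then $\beta_i=\hat\alpha_i\ge0$, but the expression is negative at any profile that differs from $\hat\alpha$ in all coordinates. For item 3, if only $c_0$ and $c_i$ are nonzero, the expression equals $p(\cdot|\beta_i,\alpha_{-i})\ge0$, which gives (U1). Finally, $p_i'-p_0'$ and $p_j'-p_0'$ have disjoint supports. The premise of (U2) therefore forces $c_i(\hat\alpha_i-\alpha_i)=0$ and $c_j(\hat\alpha_j-\alpha_j)=0$, and its conclusion follows. In particular, the three orders are distinct.
\end{example}

\subsection{Replication of Incentives}

Let $K\subseteq\R^N$ be a polyhedral cone, with dual cone $K^*=\{\xi:\xi\cdot x\ge0\ \forall x\in K\}$. Given a test and \emph{multipliers} $\nu\in\R^N$ and $\mu\in\R^N_+$, define $\xi:\Omega\to\R^N$ and $\xi':\Omega'\to\R^N$ by
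\[
\xi_i=\nu_ip_0+\mu_ip_i,\qquad \xi_i'=\nu_ip_0'+\mu_ip_i'.
\]
We say that $\Pi'$ \emph{$K$-dominates} $\Pi$ at $s$ if, for all tests at $s$ and all multipliers, $\xi$ takes all its values in $K^*$ whenever $\xi'$ does.

\begin{lem}\label{lem:cones}
At each state:
\begin{enumerate}[label=(\roman*)]
\item unilateral weighted garbling is equivalent to $K$-dominance for all half-spaces $K=\{x:\lambda\cdot x\le0\}$, $\lambda\ne0$;
\item local weighted garbling is equivalent to $K$-dominance for all polyhedral cones, and also to $K$-dominance for all rays.
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app:cones}.\end{proof}

\begin{lem}\label{lem:rep}
Suppose that $\Pi'$ $K$-dominates $\Pi$ at $s$. For every $\alpha$ and every $z:\Omega\to K$, there is $z':\Omega'\to K$ such that
\[
\E'[z'|s,\alpha]=\E[z|s,\alpha],\qquad \E'[z_i'|s,a_i,\alpha_{-i}]\le\E[z_i|s,a_i,\alpha_{-i}]\quad\text{for all }i,a_i.
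\]
\end{lem}
\begin{proof}
The conditions on $z'$ form a finite linear system. Suppose that it has no solution. Farkas' lemma gives $\nu\in\R^N$ for the equalities and nonnegative multipliers for the inequalities, which we write as $\mu_i\hat\alpha_i(a_i)$ with $\mu_i\ge0$ and $\hat\alpha_i\in\Delta(A_i)$. They satisfy $\xi'(\omega')\in K^*$ for all $\omega'$ and $\sum_\omega\xi(\omega)\cdot z(\omega)<0$. But dominance gives $\xi(\omega)\in K^*$, so every term of this sum is nonnegative.
\end{proof}

The cones we need are $K(L,\lambda)=\{x\in L:\lambda\cdot x\le0\}$, where $L$ is a linear subspace and $\lambda\in L$ is a unit vector. These are the half-spaces when $L=\R^N$ and the rays when $L$ is a line.

\section{Unilateral Weighted Garbling and the Limit PPE Payoff Set}\label{sec:full}

\subsection{The Limit Characterization of HSTV}

For $\lambda\ne0$, let $k(\lambda;\Pi)$ be the supremum of $\lambda\cdot v$ over all $v$ and $(\sigma_s,x_s)_{s\in S}$ such that each $x_s$ enforces $\sigma_s$ at $s$ with value $v$, and
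\begin{equation}\label{eq:cycle}
\lambda\cdot\sum_{s\in T}x_s(\chi(s),\psi(s))\le0
\end{equation}
for every $T\subseteq S$, every permutation $\chi$ of $T$ and every $\psi:T\to Y$. Put $\HH(\Pi)=\bigcap_\lambda\{v:\lambda\cdot v\le k(\lambda;\Pi)\}$. We use the following result of HSTV; see also \citet[Section 4.1]{KO25}.

\begin{thm}[HSTV]\label{thm:HSTV}
For every $\delta$, $\bigcap_sE^\delta(s;\Pi)\subseteq\HH(\Pi)$. If $\dim\HH(\Pi)=N$, then $\lim\bigcap_sE^\delta(s;\Pi)=\HH(\Pi)$. If in addition $q$ is irreducible, then $\lim E^\delta(s;\Pi)=\HH(\Pi)$ for every $s$.
\end{thm}

\subsection{Main Result}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $q$ be arbitrary, and let $\Pi$ be a unilateral weighted garbling of $\Pi'$. Then $\HH(\Pi)\subseteq\HH(\Pi')$ in every game. If $\dim\HH(\Pi')=N$, then
\[
\bigcap_sE^{\delta_0}(s;\Pi)\subseteq\lim_{\delta\to1}\bigcap_sE^\delta(s;\Pi')\qquad\text{for every }\delta_0.
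\]
\item Let $q$ be irreducible. Then $\Pi$ is a unilateral weighted garbling of $\Pi'$ if and only if
\[
\lim_{\delta\to1}E^\delta(s;\Pi)\subseteq\lim_{\delta\to1}E^\delta(s;\Pi')\qquad\text{for all }s
\]
in every game with $\dim\HH(\Pi)=\dim\HH(\Pi')=N$.
\end{enumerate}
\end{thm}

Part (i) contains the main theorem of \citet{KO25}, which assumes weighted garbling and $\dim\HH(\Pi)=N$. Part (ii) says that the order cannot be weakened further. The converse rests on the next proposition, which we state for a general subspace in order to use it again in Section~\ref{sec:exo}.

\begin{prop}\label{prop:sep}
Let $q$ be irreducible, and suppose that $\Pi'$ does not $K(L,\lambda)$-dominate $\Pi$ at some state. Then there are a game and a vector $v_0$ such that, for every $s$, we have $v_0\in E^\delta(s;\Pi)$ for all $\delta$ near $1$, whereas
\[
\limsup_{\delta\to1}\ \max_{v\in E^\delta(s;\Pi')}\lambda\cdot v<\lambda\cdot v_0.
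\]
If $L=\R^N$, this game has $\dim\HH(\Pi)=\dim\HH(\Pi')=N$.
\end{prop}
\begin{proof}See Appendix~\ref{app:sep}.\end{proof}

The idea is as follows. A failure of dominance yields a mixed profile that is cheaper to enforce under $\Pi$ than under $\Pi'$. This alone does not separate the equilibrium sets, since players could use another profile, and the constraint in direction $\lambda$ might not bind. We use side actions to make every other profile unattractive in direction $\lambda$, and to supply equilibria that are far out in all other directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $(v,(\sigma_s,x_s)_s)$ be feasible for $k(\lambda;\Pi)$. As in \citet{KO25}, write $x_s(t,y)=l_s(t)+z_s(t,y)$, where $l_s(t)=x_s(t,y^*)$ for a signal $y^*$ that maximizes $\lambda\cdot x_s(t,y)$. Then $\lambda\cdot z_s\le0$. By Lemma~\ref{lem:cones}(i), we can apply Lemma~\ref{lem:rep} to $z_s$ at the marginal $\alpha_s$ of $\sigma_s$, and obtain $z_s'$ with $\lambda\cdot z_s'\le0$. Put $x_s'(t,y')=l_s(t)+z_s'(t,y')$.

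The distribution of $t$ given $(s,a)$ is the same under both structures. So $x_s'$ has the same expectation as $x_s$ under $\sigma_s$, and it gives a unilateral deviator weakly less. Hence $x_s'$ enforces $\sigma_s$ with value $v$. The functions $l_s$ satisfy \eqref{eq:cycle} because their values are values of $x_s$, and therefore so do the $x_s'$. Thus $k(\lambda;\Pi)\le k(\lambda;\Pi')$ for all $\lambda$, and $\HH(\Pi)\subseteq\HH(\Pi')$. Theorem~\ref{thm:HSTV} gives the second claim.

(ii) Sufficiency follows from (i) and Theorem~\ref{thm:HSTV}. Necessity follows from Lemma~\ref{lem:cones}(i) and Proposition~\ref{prop:sep} with $L=\R^N$.
\end{proof}

Side actions cannot be omitted from the converse. Suppose that two players in a repeated game have two actions each, and that each action is reported independently with accuracy $\theta>1/2$. Without side actions, the folk theorem of \citet{FLM} applies for every such $\theta$, so full-dimensional limit sets do not depend on $\theta$. Yet (U1) ranks these structures strictly.

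\section{Monotonicity without Full Dimensionality}\label{sec:exo}

For action-independent transitions, no assumption on payoffs or on the Markov chain is needed.

\begin{thm}\label{thm:exo}
Let $q$ be action-independent.
\begin{enumerate}[label=(\roman*)]
\item For every game, monitoring structure $\Pi$ and state $s$, the limit $\lim_{\delta\to1}E^\delta(s;\Pi)$ exists.
\item The inclusion $\lim E^\delta(s;\Pi)\subseteq\lim E^\delta(s;\Pi')$ holds for every game and every $s$ if and only if $\Pi$ is a local weighted garbling of $\Pi'$ at every recurrent state.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:HSTV} no longer identifies the limit. Instead, we average the equilibrium sets for a fixed discount factor over the invariant distribution, and show that patient players can approach every point of this average under $\Pi'$. The tool is the following self-generation result \citep[cf.][]{APS}, which adapts the block construction of HSTV to a subspace.

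\begin{lem}\label{lem:ball}
Let $L\ne\{0\}$ be a subspace, $v_0\in L$ and $\varepsilon>0$. Suppose that for each unit vector $\lambda\in L$ there are $(\sigma_s,z_s,c_s)_{s\in S}$ such that $z_s:\Omega\to K(L,\lambda)$ enforces $\sigma_s$ at $s$ with value $c_s\in L$, and $\lambda\cdot\bar c\ge\lambda\cdot v_0+2\varepsilon$. Here either
\begin{enumerate}[label=(\alph*)]
\item $c_s=\bar c$ for all $s$, and $q$ is arbitrary; or
\item $q$ is action-independent and irreducible with invariant distribution $\pi$, and $\bar c=\sum_s\pi(s)c_s$.
\end{enumerate}
Then $v_0\in E^\delta(s;\Pi)$ for all $s$ and all $\delta$ near $1$.
\end{lem}
\begin{proof}See Appendix~\ref{app:ball}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exo}]
Assume local weighted garbling at all recurrent states, and fix a game. At each state choose a stage-game Nash equilibrium and subtract its payoff vector from $u(s,\cdot)$. Since the state is exogenous, this changes no incentives. It translates the equilibrium sets under both structures by the same vector, which converges as $\delta\to1$. We may therefore assume that these stage equilibria pay $0$, so that every equilibrium set contains $0$.

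For a recurrent class $C$, let $\pi_C$ be its invariant distribution and $\rho(C|s)$ the probability of reaching it from $s$. Define
\[
W_C^\delta=\sum_{t\in C}\pi_C(t)\co E^\delta(t;\Pi),\qquad W^\delta(s)=\sum_C\rho(C|s)W_C^\delta.
\]
Let $\underline E'(s)$ be the closed set of points whose distance to $E^\delta(s;\Pi')$ tends to zero.

\medskip
\emph{Step 1: $W_C^{\delta_0}\subseteq\underline E'(t)$ for all $\delta_0$ and $t\in C$.} Restrict the game to $C$, and let $L$ be the span of $\bigcup_{t\in C}E^{\delta_0}(t;\Pi)$. The case $L=\{0\}$ is trivial. Otherwise, the convex set $W_C^{\delta_0}\subseteq L$ contains $0$ and every $\pi_C(t)E^{\delta_0}(t;\Pi)$, so it has nonempty interior in $L$. It suffices to treat a point $v_0$ of this interior. Choose $\varepsilon>0$ so that $W_C^{\delta_0}$ contains the closed ball in $L$ of radius $2\varepsilon$ around $v_0$.

Fix a unit vector $\lambda\in L$. Let $\bar w(s)$ maximize $\lambda\cdot v$ on $E^{\delta_0}(s;\Pi)$. Let $\sigma_s$ and $w_s$ be the first action profile and the continuation payoffs of a PPE with payoff $\bar w(s)$. Then
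\[
z_s(t,y)=\frac{\delta_0}{1-\delta_0}\bigl(w_s(t,y)-\bar w(t)\bigr)\in K(L,\lambda).
\]
The expectation of $\bar w(t)$ does not depend on actions, so $z_s$ enforces $\sigma_s$ with value
\[
c_s=\frac{1}{1-\delta_0}\Bigl(\bar w(s)-\delta_0\sum_tq(t|s)\bar w(t)\Bigr)\in L.
\]
By invariance, $\bar c=\sum_s\pi_C(s)c_s=\sum_s\pi_C(s)\bar w(s)$. This point maximizes $\lambda\cdot v$ on $W_C^{\delta_0}$, so $\lambda\cdot\bar c\ge\lambda\cdot v_0+2\varepsilon$. By Lemmas~\ref{lem:cones}(ii) and~\ref{lem:rep}, some $z_s':\Omega'\to K(L,\lambda)$ enforces $\sigma_s$ with value $c_s$ under $\Pi'$. Lemma~\ref{lem:ball}(b), applied to $\Pi'$, gives $v_0\in\underline E'(t)$.

\medskip
\emph{Step 2: $W^{\delta_0}(s)\subseteq\underline E'(s)$ for all $\delta_0$ and $s$.} Take $v_C\in W_C^{\delta_0}$ for each $C$. Let the players use the stage equilibria until the state first lies in a recurrent class $C$. They then start a PPE under $\Pi'$ that depends only on the entry state and whose payoff tends to $v_C$ as $\delta\to1$. Earlier actions do not affect the continuation, so this is a PPE. Its payoff tends to $\sum_C\rho(C|s)v_C$.

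\medskip
\emph{Step 3: $\sup_{v\in E^\delta(s;\Pi)}\operatorname{dist}(v,W^\delta(s))\to0$.} In a PPE with payoff $v$, the expected continuation payoff after $k$ periods lies in $\sum_tq^k(t|s)\co E^\delta(t;\Pi)$. It is within $2(1-\delta^k)\max\|u\|$ of $v$. Averaging over $k=0,\dots,n-1$ shows that $v$ is within $2(1-\delta^n)\max\|u\|$ of
\[
\sum_t\Bigl(\frac1n\sum_{k<n}q^k(t|s)\Bigr)\co E^\delta(t;\Pi).
\]
As $n\to\infty$, the coefficients converge to $\sum_C\rho(C|s)\pi_C(t)$. The sets are uniformly bounded, so letting first $\delta\to1$ and then $n\to\infty$ proves the claim.

\medskip
By Steps 2 and 3, every accumulation point of payoffs in $E^\delta(s;\Pi)$, as $\delta\to1$, belongs to $\underline E'(s)$. Taking $\Pi'=\Pi$ shows that the upper and lower limits of these uniformly bounded sets agree, which proves (i). For general $\Pi'$ we obtain sufficiency in (ii).

For necessity, suppose that local weighted garbling fails at a state in a recurrent class $C$. By Lemma~\ref{lem:cones}(ii), dominance fails there for some ray. Apply Proposition~\ref{prop:sep} to the restriction of $q$ to $C$, and define payoffs arbitrarily outside $C$. The inclusion then fails at every state in $C$.
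\end{proof}

\section{Weighted Garbling with Action-Dependent Transitions}\label{sec:dep}

One might expect Theorem~\ref{thm:exo} to extend to all irreducible games. The following example shows that even joint garbling is then insufficient.

\begin{example}\label{ex:trust}
There are two players and two states. At state $0$, payoffs are $(6,0)$ regardless of actions, the signal is null, and the next state is uniformly distributed. At state $1$, payoffs are as follows.
\[
\begin{array}{l|cc}
 &\text{trust}&\text{refuse}\\\hline
\text{work}&-6,\ 1&-9,\ 0\\
\text{shirk}&-5,\ -1&-8,\ 0\\
\text{quit}&-12,\ -1&-12,\ 0
\end{array}
\]
Quitting is publicly revealed and leads to state $0$. After work or shirk, the next state is uniformly distributed. The transition law is thus irreducible. Under $\Pi$, the choice between work and shirk is revealed if the next state is $1$, and the signal is null otherwise. Under $\Pi'$, it is revealed if the next state is $0$, and the signal is null otherwise. The two structures differ by a relabeling of the pairs $(t,y)$, so each is a joint garbling of the other.

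We measure player 1's payoffs as discounted sums, without the factor $1-\delta$. His values from permanent (work, trust) and from permanent quitting are, respectively,
\[
V^+(0)=6,\quad V^+(1)=-6;\qquad V^-(0)=\frac{12}{2+\delta},\quad V^-(1)=-\frac{24}{2+\delta}.
\]
Under either structure, his PPE values lie in $[V^-(s),V^+(s)]$. The lower bound holds because he can always quit. For the upper bound, note that player 2 affects neither signals nor transitions, so she plays a static best reply. If she trusts with positive probability, work has positive probability and is a best reply for player 1. If she does not, work and shirk pay at most $-8$. The largest PPE values $\bar V$, with mean $m=(\bar V(0)+\bar V(1))/2$, therefore satisfy
\[
\bar V(0)\le6+\delta m,\qquad \bar V(1)\le\max\{-6+\delta m,\ -12+\delta\bar V(0)\}.
\]
The right-hand sides define a monotone contraction with fixed point $V^+$, so $\bar V\le V^+$.

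Under $\Pi'$, shirking instead of working gains $1$ today and loses at most
\[
\frac\delta2\bigl(V^+(0)-V^-(0)\bigr)=\frac{3\delta^2}{2+\delta}<1.
\]
So player 1 never works, player 2 never trusts, and $E^\delta(s;\Pi')\to\{(0,0)\}$.

Under $\Pi$, let the players choose (work, trust) until shirking or quitting is revealed, and (quit, refuse) thereafter. In the first phase, quitting yields $V^-(1)\le V^+(1)$, and shirking loses
\[
\frac\delta2\bigl(V^+(1)-V^-(1)\bigr)=\frac{3\delta(2-\delta)}{2+\delta},
\]
which is at least $1$ for $\delta\ge2/3$. In the second phase, the best deviation yields $-8-6\delta/(2+\delta)$, which is at most $V^-(1)$ for $\delta\ge4/7$. Player 2 always plays a static best reply. This profile is therefore a PPE for $\delta\ge2/3$, and its average payoff tends to $(0,1/2)$.
\end{example}

In the example, player 1's long-run average payoff is zero in both phases, and only the timing of his receipts differs. In the language of dynamic programming, the phases have the same gain but different biases \citep{Bl62}. His total stake in the relationship stays bounded as $\delta\to1$. Any dependence of an irreducible transition law on actions is enough to create such a stake.

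\begin{thm}\label{thm:dep}
Let $q$ be irreducible and not action-independent. Let $\Pi$ always reveal $a$. Let $\Pi'$ reveal $a$ with probability $1/2$, independently of everything else, and give a null signal otherwise. Then $\Pi$ is a weighted garbling of $\Pi'$. However, there is a game in which, for every $s$, $E^\delta(s;\Pi')\to\{0\}$ while some payoffs in $E^\delta(s;\Pi)$ converge to a nonzero vector as $\delta\to1$.
\end{thm}
\begin{proof}See Appendix~\ref{app:dep}.\end{proof}

Theorems~\ref{thm:exo} and~\ref{thm:dep} together give a dichotomy. For an irreducible transition law, weighted garbling ranks the limit PPE payoffs of all games, whatever their dimension, if and only if the law is action-independent.

\section{Conclusion}\label{sec:con}

Weighted garbling is more than patient players need. Unilateral weighted garbling is the exact order for irreducible full-dimensional games, and local weighted garbling is the exact order for all games with an exogenous state. For the remaining irreducible transition laws, the dimension assumption cannot simply be removed.

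Two questions are not settled here. One is the exact order when side actions are excluded and only payoffs vary. The other is the exact order for action-dependent transitions without a dimension assumption. Example~\ref{ex:trust} shows that the latter must take into account the state in which information arrives.

\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:cones}}\label{app:cones}

Write $\Delta_i=p_i-p_0$ and $\Delta_i'=p_i'-p_0'$, and let $e_i$ be the $i$th unit vector. Multipliers that are not specified are zero.

\emph{Part (ii).} For $x\in\R^N$, the function $x\cdot\xi$ is a linear combination of $p_0,\dots,p_N$, and $x\cdot\xi'$ is the same combination of $p_0',\dots,p_N'$. Applying \eqref{eq:farkas} for each $x\in K$ shows that local weighted garbling implies $K$-dominance for every $K$.

Conversely, assume dominance for all rays, and let $\sum_jc_jp_j'\ge0$. Choose $d\in\{-1,1\}^N$ with $c_i=d_i|c_i|$. Put $\mu_i=|c_i|$, and choose $\nu$ with $d\cdot\nu=c_0$. Then $d\cdot\xi'=\sum_jc_jp_j'\ge0$. Dominance for $\R_+d$ gives $\sum_jc_jp_j=d\cdot\xi\ge0$.

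\emph{Part (i).} For $K=\{x:\lambda\cdot x\le0\}$ we have $K^*=-\R_+\lambda$. Assume (U1) and (U2), and let $\xi'(\omega')=-r'(\omega')\lambda$ with $r'\ge0$. If $\lambda_i=0$, then $\xi_i'=0$, and (U1) applied to $\pm\xi_i'$ gives $\xi_i=0$. If $\lambda_i\ne0$, put $c_i=-\mu_i/\lambda_i$. With $\bar r=\sum_{\omega'}r'(\omega')$, we have $\bar r=-(\nu_i+\mu_i)/\lambda_i$, and hence
\[
r'=-\xi_i'/\lambda_i=\bar rp_0'+c_i\Delta_i',\qquad -\xi_i/\lambda_i=\bar rp_0+c_i\Delta_i.
\]
Thus $c_i\Delta_i'$ is the same for all such $i$. By (U2), the functions $-\xi_i/\lambda_i$ all equal one function $r$, and $r\ge0$ by (U1). So $\xi=-r\lambda$ takes values in $K^*$.

Conversely, assume dominance for all half-spaces. Let $c_0p_0'+c_ip_i'\ge0$, and choose $d=\pm1$ with $c_i=d|c_i|$. Dominance with $\lambda=-de_i$, $\nu_i=dc_0$ and $\mu_i=|c_i|$ gives $c_0p_0+c_ip_i\ge0$. This is (U1).

Next let $c_i\Delta_i'=c_j\Delta_j'$. If $c_i=0$ or $c_j=0$, both sides vanish, and (U1) gives $c_i\Delta_i=c_j\Delta_j=0$. Otherwise normalize $c_i=1$, and let $d$ be the sign of $c_j$. Take $\lambda=-(e_i+de_j)$, $\mu_i=1$, $\mu_j=|c_j|$ and $\nu_j=d(1-c_j)$. Then $\xi_i=p_i$ and $\xi_j=d(p_0+c_j\Delta_j)$, while $\xi'(\omega')=-p_i'(\omega')\lambda\in K^*$. Dominance gives $\xi_j=d\xi_i$, that is, $\Delta_i=c_j\Delta_j$. This is (U2).\qed

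\subsection{Proof of Lemma~\ref{lem:ball}}\label{app:ball}

Let $D$ be the closed ball in $L$ with center $v_0$ and radius $\varepsilon$. Fix a unit vector $\lambda\in L$ and the associated $(\sigma_s,z_s,c_s)_s$. In both cases (a) and (b), play does not affect the law of the sequence $(c_{s^k})_k$. Let $c^k(s)=\E[c_{s^k}|s^1=s]$. The Ces\`aro averages of $c^k(s)$ tend to $\bar c$, so there is $n$ with
\begin{equation}\label{eq:block}
\frac1n\sum_{k=1}^n\lambda\cdot c^k(s)>\lambda\cdot v_0+\varepsilon\qquad\text{for all }s.
\end{equation}
For $v\in D$ and a public history of $n$ periods, define
\[
X=\sum_{k=1}^n\delta^{k-1}\bigl(z_{s^k}(s^{k+1},y^k)+v-c^k(s^1)\bigr)\in L,\qquad w=v+\eta X,\qquad\eta=\frac{1-\delta}{\delta^n}.
\]
In the $n$-period game with continuation payoff $w$, the realized payoff vector is
\[
v+(1-\delta)\sum_{k=1}^n\delta^{k-1}\bigl(u(s^k,a^k,b^k)+z_{s^k}(s^{k+1},y^k)-c^k(s^1)\bigr).
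\]
Suppose that the opponents of player $i$ follow $(\sigma_s)_s$. In each period, the conditional expectation of the $i$th coordinate of $u+z_{s^k}$ is at most that of $c_{s^k}$, with equality if he conforms. He cannot influence the later values $c_{s^l}$. So $(\sigma_s)_s$ is an equilibrium of this game after every history, and its payoff is $v$ from every initial state.

We claim that each $v^*\in D$ has a neighborhood in $D$ on which, for a suitable $\lambda$ and all $\delta$ near $1$, we have $w\in D$ after every history. If $v^*$ is interior to $D$, any $\lambda$ works, since $X$ is bounded and $\eta\to0$. Otherwise $v^*=v_0+\varepsilon\lambda$ for a unit vector $\lambda$, and we use this $\lambda$. At $(v,\delta)=(v^*,1)$, inequality \eqref{eq:block} and $\lambda\cdot z_s\le0$ give $(v-v_0)\cdot X<0$ for each of the finitely many histories. By continuity, there are $\theta,M>0$ such that $(v-v_0)\cdot X\le-\theta$ and $\|X\|\le M$ for $(v,\delta)$ near $(v^*,1)$. Then
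\[
\|w-v_0\|^2\le\|v-v_0\|^2-2\eta\theta+\eta^2M^2\le\varepsilon^2
\]
for $\delta$ near $1$. This proves the claim.

By compactness, one threshold for $\delta$ works for all of $D$. Above it, start with the promise $v_0$ and concatenate blocks, using each block's $w$ as the next block's promise. Promises remain in the bounded set $D$, so they equal the actual continuation payoffs. No one-shot deviation is profitable, and the resulting profile is a PPE with payoff $v_0$.\qed

\subsection{Two Auxiliary Lemmas}

The first lemma uses side actions to restrict equilibrium play to a menu. A \emph{menu} consists of a finite set $\mathcal M$ of \emph{modes} and a default payoff function $g^0:S\times A\to\R^N$. Each mode $m$ has a payoff function $g^m:S\times A\to\R^N$ and, at each state, a target $\alpha_s^m\in\prod_i\Delta(A_i)$.

\begin{lem}\label{lem:menu}
For every menu there is a game with profiles $\sigma_s^m$, whose marginals are $\alpha_s^m$, such that the following hold under every monitoring structure.
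\begin{enumerate}[label=(\roman*)]
\item A function $x$ enforces $\sigma_s^m$ at $s$ with value $c$ if and only if $\alpha_s^m$ is a Nash equilibrium, with payoff $c$, of $g^m(s,a)+\E[x|s,a]$. The expected stage payoff of $\sigma_s^m$ is $g^m(s,\alpha_s^m)$.
\item Any other profile that is enforced at $s$ by some $x$ has expected stage payoff $g^0(s,\alpha)$, where $\alpha$ is its marginal.
\end{enumerate}
\end{lem}
\begin{proof}
Player $i$'s side action is to abstain, to announce a mode $m$, or to place a bet $(m,j,\tilde a_j)$, where $j\ne i$ and $\tilde a_j\in A_j$. Let $U_i^m$ be the indicator that all players other than $i$ announce $m$. Define
\[
\tau_i=\begin{cases}
0&\text{if $i$ abstains},\\
U_i^m-1&\text{if $i$ announces $m$},\\
U_i^m\bigl(\mathbf 1\{a_j=\tilde a_j\}-\alpha^m_{j,s}(\tilde a_j)\bigr)&\text{if $i$ bets $(m,j,\tilde a_j)$}.
\end{cases}
\]
Player $i$ receives $\tau_i+g_i^m(s,a)$ if player $i+1$ (modulo $N$) announces $m$. He receives $\tau_i+g_i^0(s,a)$ if that player announces no mode. Thus $b_i$ affects player $i$ only through $\tau_i$, and $\tau_i$ does not depend on $a_i$.

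Let $\sigma_s^m$ be the profile in which all players announce $m$ and play $\alpha_s^m$. Against it, announcing $m$ gives $\E\tau_i=0$, and no side action gives more. This proves (i).

Now take any enforced profile. Each side action used by player $i$ maximizes $\E\tau_i$. Suppose that he announces $m$ with positive probability. Since he could abstain, all others must announce $m$ with probability one. The same argument applied to one of them shows that he does too. No player has a profitable bet, so $\alpha_j\le\alpha^m_{j,s}$ coordinatewise for every $j$. Hence $\alpha=\alpha_s^m$, and the profile is $\sigma_s^m$. In the remaining case nobody announces a mode, so every $\tau_i$ is zero and payoffs are given by $g^0$.
\end{proof}

Let $\underline q$ be the smallest positive value of $q(t|s,a)$.

\begin{lem}\label{lem:hit}
Let $q$ be irreducible and $s^*\in S$. From any state and under any play, $s^*$ is reached within $|S|-1$ transitions with probability at least $\underline q^{\,|S|-1}$. If $|S|\ge2$, some state $s$ satisfies $q(s^*|s,a)\ge\underline q$ for all $a$.
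\end{lem}
\begin{proof}
Put $S_0=\{s^*\}$ and $S_{k+1}=S_k\cup\{s:q(S_k|s,a)>0\ \forall a\}$. If $S_{k+1}=S_k\ne S$, each state outside $S_k$ has an action profile that avoids $S_k$, contrary to irreducibility. So the sets grow strictly until they equal $S$. From $S_{k+1}\setminus S_k$, the state moves into $S_k$ with probability at least $\underline q$. Both claims follow.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}\label{app:sep}

\emph{Step 1: normalizing the multipliers.} Put $K=K(L,\lambda)$. By assumption, there are a state $s^*$, a test $(\alpha^*,\hat\alpha)$ and multipliers such that $\xi'$ takes values in $K^*$ but $\xi(\omega^*)\notin K^*$ for some $\omega^*$. Hence some $z:\Omega\to K$, vanishing off $\omega^*$, has $\sum_\omega\xi(\omega)\cdot z(\omega)<0$.

The cone $K$ contains $-\lambda$ and the subspace $L\cap\lambda^\perp$. So $r(\omega'):=-\lambda\cdot\xi'(\omega')$ is nonnegative, and
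\begin{equation}\label{eq:r}
\xi'(\omega')\cdot x=-r(\omega')\,\lambda\cdot x\qquad\text{for all }x\in L.
\end{equation}
Replacing $\nu$ by $\nu-\epsilon\lambda$ for a small $\epsilon>0$ preserves all these properties and adds $\epsilon p_0'$ to $r$. We may thus assume $r\ne0$. Rescale the multipliers so that $r$ is a probability distribution, and then rescale $z$ so that the sum above is $-1$. Summing \eqref{eq:r} over $\omega'$, we obtain
\begin{equation}\label{eq:norm}
\sum_\omega\xi(\omega)\cdot z(\omega)=-1,\qquad(\nu+\mu)\cdot x=-\lambda\cdot x\quad\text{for all }x\in L.
\end{equation}

\emph{Step 2: the game.} Apply Lemma~\ref{lem:menu} to the following menu, in which all targets are $\alpha^*$. The default payoff is the constant $-\lambda$. There is a mode $T$ with
\[
g_i^T(s^*,a)=-\E[z_i|s^*,a_i,\alpha^*_{-i}],\qquad g^T(s,a)=0\quad(s\ne s^*),
\]
where the expectation is taken under $\Pi$. There is also a mode with constant payoff $c$ for each $c$ in
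\[
F=\{-\lambda,-2\lambda\}\cup\{-\lambda\pm Rd_k\}_k.
\]
Here $(d_k)_k$ is an orthonormal basis of $L\cap\lambda^\perp$, and $R>0$ is chosen in Step 4.

After every history of a PPE, the expected stage payoff lies in $L$. Hence all PPE payoffs lie in $L$. Repeating a constant mode is a PPE from every state under both structures. If $L=\R^N$, the set $F$ affinely spans $\R^N$, so Theorem~\ref{thm:HSTV} gives $\dim\HH(\Pi)=\dim\HH(\Pi')=N$.

\medskip
\emph{Step 3: an upper bound under $\Pi'$.} Let $\bar v(s)=\max\{\lambda\cdot v:v\in E^\delta(s;\Pi')\}$. Suppose that a PPE attaining $\bar v(s^*)$, with payoff $v$ and continuation payoffs $w$, starts in mode $T$. Then
\begin{align*}
v_i&=-(1-\delta)\sum_\omega p_0(\omega)z_i(\omega)+\delta\sum_{\omega'}p_0'(\omega')w_i(\omega'),\\
v_i&\ge-(1-\delta)\sum_\omega p_i(\omega)z_i(\omega)+\delta\sum_{\omega'}p_i'(\omega')w_i(\omega').
\end{align*}
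Multiply the first line by $\nu_i$ and the second by $\mu_i$, and sum over $i$. By \eqref{eq:r} and \eqref{eq:norm},
\[
\bar v(s^*)\le-(1-\delta)+\delta\sum_{\omega'}r(\omega')\,\lambda\cdot w(\omega')\le-(1-\delta)+\delta\sum_{t,y'}r(t,y')\bar v(t).
\]
If that PPE does not start in mode $T$, its stage payoff in direction $\lambda$ is at most $-1$. The same bound then holds with the actual distribution of $(t,y')$ in place of $r$. At other states, the stage payoff in direction $\lambda$ is at most $0$. Therefore
\[
\bar v\le-(1-\delta)\mathbf 1_{s^*}+\delta P\bar v
\]
for a stochastic matrix $P$ whose rows $s\ne s^*$ have the form $q(\cdot|s,\alpha_s)$. By Lemma~\ref{lem:hit}, the chain $P$ visits $s^*$ in any $|S|$ consecutive periods with probability at least $\underline q^{\,|S|-1}$. Iterating the inequality gives
\[
\bar v(s)\le-(1-\delta)\sum_{k\ge0}\delta^kP^k(s,s^*)\le-\underline q^{\,|S|-1}\frac{(1-\delta)\delta^{|S|}}{1-\delta^{|S|}}.
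\]
Thus $\limsup_{\delta\to1}\bar v(s)\le-\kappa$, where $\kappa=\underline q^{\,|S|-1}/|S|\in(0,1]$.

\medskip
\emph{Step 4: $v_0=-\kappa\lambda/2$ is attained under $\Pi$.} We verify the hypothesis of Lemma~\ref{lem:ball}(a), with $2\varepsilon=\kappa/4$, for each unit vector $\tilde\lambda\in L$.

Put $\theta=\|\tilde\lambda-\lambda\|\max_\omega\|z(\omega)\|$. Use $z-\theta\tilde\lambda$ at $s^*$ and the constant $-\theta\tilde\lambda$ at other states. These functions take values in $K(L,\tilde\lambda)$, because $\lambda\cdot z\le0$ implies $\tilde\lambda\cdot z\le\theta$. In mode $T$, they make every player indifferent among his monitored actions. So they enforce mode $T$ with value $\bar c=-\theta\tilde\lambda$ at every state, and
\[
\tilde\lambda\cdot(\bar c-v_0)=-\theta+\frac\kappa2\,\tilde\lambda\cdot\lambda.
\]
This is at least $\kappa/4$ when $\|\tilde\lambda-\lambda\|\le\zeta$, for some $\zeta>0$ that does not depend on $R$.

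For the other directions we use constant modes, which are enforced by the zero function. If $\tilde\lambda\cdot\lambda\le-1/2$, then $\tilde\lambda\cdot(-\lambda-v_0)\ge1/4$. If $\tilde\lambda\cdot\lambda>-1/2$ and $\|\tilde\lambda-\lambda\|>\zeta$, then $\max_k|\tilde\lambda\cdot d_k|$ is bounded below by a positive constant. For a sufficiently large $R$, all such directions satisfy
\[
\max_{c\in F}\tilde\lambda\cdot(c-v_0)\ge-1+R\max_k|\tilde\lambda\cdot d_k|\ge\frac14\ge\frac\kappa4.
\]
Lemma~\ref{lem:ball} now gives $v_0\in E^\delta(s;\Pi)$ for $\delta$ near $1$. Since $\lambda\cdot v_0=-\kappa/2>-\kappa$, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:dep}}\label{app:dep}

Giving weight $2$ to the revealing signals and weight $0$ to the null signal shows that $\Pi$ is a weighted garbling of $\Pi'$.

\medskip
\emph{Step 1: the game.} Since $q$ depends on actions, $|S|\ge2$ and some player, say player 1, has at least two monitored actions. Take two pure Markov profiles whose transition matrices differ in exactly one row. Their invariant distributions differ, since a common one would have to vanish at that row's state. We can therefore choose $h:S\to\R$ whose long-run average, as a function of the pure Markov profile, has maximum $1$ and minimum $0$. Let $a^+$ and $a^-$ attain these values. Define
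\[
\ell(s,a)=\sum_tq(t|s,a)h(t)-h(s).
\]
By Lemma~\ref{lem:hit}, there are states $s^\circ,t^\circ$ with $q(t^\circ|s^\circ,a)\ge\underline q$ for all $a$. Put $\beta=\underline q/2$.

Apply Lemma~\ref{lem:menu} with two modes, $+$ and $-$, whose targets are $a^+$ and $a^-$. Player 1's payoffs are
\[
g_1^0=\ell,\qquad g_1^+=\ell+(1-\beta/2)\mathbf 1\{a_1\ne a^+_{1,s}\},\qquad g_1^-=\ell-\mathbf 1\{a_1\ne a^-_{1,s}\}.
\]
Player 2 receives $1$ in mode $+$ at state $s^\circ$. All other payoffs in the menu are zero.

Consider a strategy profile in which player 1's expected stage payoff equals the expectation of $\ell$ after every history. By Lemma~\ref{lem:menu}, every PPE has this property. If $v_1$ is his payoff from state $s$, summation by parts gives
\begin{equation}\label{eq:Z}
Z:=\frac{v_1}{1-\delta}+h(s)=(1-\delta)\sum_{k\ge1}\delta^{k-1}\E h(s^{k+1}).
\end{equation}
For each $\delta$, the extreme values of the right-hand side over all play are attained by pure Markov profiles, of which there are finitely many. Hence $Z\in[-o(1),1+o(1)]$, uniformly as $\delta\to1$.

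Let $Z(t,y)$ be the same quantity for the continuation after $(t,y)$, and put $X(t,y)=(1-\delta)h(t)+\delta Z(t,y)$. There is $\epsilon=\epsilon(\delta)\to0$ such that all values of $Z$ and $X$ lie in $[-\epsilon,1+\epsilon]$. If player 1's current payoff is $\ell(s,a)+e$, his total discounted payoff plus $h(s)$ equals
\begin{equation}\label{eq:X}
e+\E[X|s,a].
\end{equation}
In particular, $Z=\E X$ under the prescribed actions.

\medskip
\emph{Step 2: an equilibrium under $\Pi$.} Play mode $+$ until the monitored actions differ from their target, and mode $-$ forever after. By \eqref{eq:Z}, $Z\to1$ in the first phase and $Z\to0$ in the second, at every state. By \eqref{eq:X}, a deviation by player 1 in the first phase yields $1-\beta/2+o(1)$ rather than $1+o(1)$. In the second phase it yields $-1+o(1)$ rather than $o(1)$. Any other player's monitored action does not affect her current payoff, and a deviation lowers her continuation payoff weakly, to zero. By Lemma~\ref{lem:menu}(i), this profile is a PPE for $\delta$ near $1$. Player 2's payoff tends to the invariant probability of $s^\circ$ under $a^+$, which is positive. All other payoffs tend to zero.

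\medskip
\emph{Step 3: equilibria under $\Pi'$.} Take any PPE, and a history at which mode $+$ is played at $s^\circ$. The observation $\omega^\circ=(t^\circ,\text{null})$ has probability at least $\beta$ under every action profile. After a deviation by player 1, the expectation of $X$ is therefore at least $\beta X(\omega^\circ)-\epsilon$. His incentive constraint gives
\[
Z\ge1-\beta/2+\beta X(\omega^\circ)-\epsilon.
\]
Subtracting $(1-\beta)Z\le1-\beta+\epsilon$ yields $\beta(Z-X(\omega^\circ))\ge\beta/2-2\epsilon$. For $\delta$ near $1$ we thus have $Z-X(\omega^\circ)\ge1/3$. Since $Z=\E X$, the conditional variance of $X$ at this history is at least $\beta/9$.

Let $Z_k$ be the value of $Z$ in period $k$, and let $I_k$ indicate that mode $+$ is played at $s^\circ$ in that period. The variables $Z_{k+1}$ and $X$ are uniformly bounded and differ by $O(1-\delta)$. So there is a constant $M$, independent of $\delta$ and of the equilibrium, with
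\[
\E Z_{k+1}^2\ge\E Z_k^2+\frac\beta9\,\E I_k-M(1-\delta).
\]
Multiplying by $\delta^{k-1}$ and summing gives
\[
\frac\beta9\sum_{k\ge1}\delta^{k-1}\E I_k\le M+(1-\delta)\sum_{k\ge1}\delta^{k-1}\E Z_{k+1}^2\le M+(1+\epsilon)^2.
\]
Player 2's payoff is $(1-\delta)\sum_k\delta^{k-1}\E I_k$, which is therefore $O(1-\delta)$. Player 1's payoff is $O(1-\delta)$ by \eqref{eq:Z}, and all other players receive zero. Hence $E^\delta(s;\Pi')\to\{0\}$.\qed

\end{document}
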